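\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\Z_{\ge 0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\XP}{\mathsf{XP}}
\newcommand{\SW}{\#\mathsf{W}[1]}
\DeclareMathOperator{\poly}{poly}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\textbf{#1}\\[2pt]\textbf{In:} #2\\ \textbf{Out:} #3\end{minipage}}\end{center}}

\title{Exact Counting with Few Constraints or Small Doubling:\\
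Integer Programming and Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randolph and W\k{e}grzycki linked Subset Sum on sets of small doubling to a question about
integer programs with $m$ constraints, entries of size at most $\Delta$, and bounded variables:
is the quadratic exponent in the running time $\Delta^{O(m^2)}$ necessary? For feasibility and
optimization it is now known not to be. We show that for \emph{counting} solutions, a quadratic
exponent is both sufficient and, conditionally, necessary.

First, we count the solutions of an integer program $\I$ with variables in $\{0,\dots,U\}$ in
deterministic time $(2\Delta)^{O(m^2)}U^{O(m)}\poly(|\I|)$. In particular, counting binary
solutions is fixed-parameter tractable in $m$ and $\Delta$.

Second, we prove lower bounds. Binary solutions cannot be counted in time
$f(m)\Delta^{O(m)}\poly(|\I|)$ unless $\FPT=\SW$. Time $2^{O(m^{2-\epsilon})}\poly(|\I|)$ for
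$0/1$ matrices would let us count the satisfying assignments of a 3-CNF formula with $\nu$ clauses
in time $2^{O(\nu^{1-\epsilon'})}$.

Finally, counting the solutions of Subset Sum is $\SW$-hard when parameterized by the doubling
constant. For multiple-choice programs with $0/1$ entries, the optimal dependence on $m$ of the
counting problem is doubly exponential unless $\FPT=\SW$.
\end{abstract}

\section{Introduction}

The additive structure of a finite set $Z$ of integers is commonly measured by its
\emph{doubling constant}
\[
    \DC(Z)=\frac{|Z+Z|}{|Z|}.
\]
Randolph and W\k{e}grzycki~\cite{RW} proposed this quantity as a parameter for algorithms. By
Freiman's theorem, $n$ integers with doubling constant $\DC$ have only $n^{O_\DC(1)}$ subset sums,
so dynamic programming places Subset Sum in $\XP$. They asked whether the problem is in $\FPT$.
They also showed that a positive answer would lower the exponent of $\Delta$ from $O(m^2)$ to
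$O(m)$ for binary integer programs with $m$ constraints and entries bounded by $\Delta$.

Their dynamic program does more than decide feasibility. With a counter attached to each subset sum,
it returns the number of solutions. The faster algorithms for integer programming work differently:
they show that \emph{some} solution has a special form, and they discard all the others. This raises
two questions. Can solutions be counted in $\FPT$ time at all? If so, can they be counted as
quickly as they can be found? We answer these questions for the parameters $m$ and $\Delta$, and for
the doubling constant.

\subsection{Related Work}

\subparagraph*{Integer Linear Programming.}
The study of integer linear programs (ILPs) with few constraints goes back to
Papadimitriou~\cite{Pap}. Eisenbrand and Weismantel~\cite{EW} obtained the parameter dependence
$(m\Delta)^{O(m)}$ when the variables have no upper bounds, and $(m\Delta)^{O(m^2)}$ when they do.
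Rohwedder and W\k{e}grzycki~\cite{RoW} formulated the optimality of the second bound as the
\emph{ILP Hypothesis}, for $\Delta=O(1)$, and the \emph{Strong ILP Hypothesis}, for
$\Delta=2^{m^\delta}$. They proved the former equivalent to the corresponding statements for binary
Closest String and several other problems, and they gave a faster algorithm for programs with few
distinct variables.

Chen, Mao and Zhang recently made the exponent of $\Delta$ linear. They decide feasibility in time
$O_{m,\epsilon}(\Delta^{m+\epsilon}\poly(|\I|))$~\cite{CMZ1}, and they optimize with a dependence
on $\Delta$ of almost $\Delta^{2m}$~\cite{CMZ2}.

\subparagraph*{Counting Solutions.}
The textbook dynamic program counts the solutions of a binary ILP with $n$ variables in time
$(n\Delta)^{O(m)}$. Barvinok~\cite{Bar} counts lattice points in polynomial time when $n$ is fixed.
For programs in standard form, Gribanov and Malyshev~\cite{GM} achieve $n^{O(m)}$ times a polynomial
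in the largest minor of the matrix. Dadush, D\"urr, Hamm, Schmidt and W\k{e}grzycki~\cite{DDHSW}
recently gave a simple counting algorithm for integer programs. The framework for parameterized
counting lower bounds that we use is due to Flum and Grohe~\cite{FG}.

\subparagraph*{Algebraic Techniques.}
Coefficients of powers of polynomials satisfy linear recurrences, by the theory of holonomic
functions~\cite{Zei}. In his work on zeta functions, Harvey~\cite{Har} found an explicit recurrence
of this kind for the powers of one polynomial. It replaces the factors of a power of
$y_0^r+\dots+y_m^r$ by the given polynomial, one at a time. Our algorithm is an extension of his
recurrence to products of unequal powers.

Our lower bounds also borrow some tools. Removing weights by modular arithmetic goes back to
Valiant~\cite{Val}. Logarithms of subset sum generating functions were used for algorithms by Jin
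and Wu~\cite{JW}. Compressing a formula by routing is an idea of Marx~\cite{Marx}, carried out with
Bene\v{s} networks in~\cite{CDNW}.

\subsection{Our Results}

The problems below are defined formally in Section~\ref{sec:prelims}. In all statements $f$ denotes
an arbitrary computable function.

\subparagraph*{Contribution 1: \emph{Counting with a Quadratic Exponent.}}
A proximity theorem locates one solution, whereas a count depends on all of them. Nevertheless, the
bound of Eisenbrand and Weismantel for binary programs extends to counting.

\begin{theorem}\label{thm:upper}
An instance $\I$ of \#Bounded ILP with $m$ constraints, entries of absolute value at most $\Delta$
and upper bounds at most $U$ can be solved in deterministic time
$(2\Delta)^{O(m^2)}\cdot U^{O(m)}\cdot\poly(|\I|)$.
\end{theorem}

This follows from a general algorithm for extracting a coefficient from a product of powers of
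polynomials (Theorem~\ref{thm:coeff}). The same algorithm counts the solutions of Closest String
with $m$ strings, and the $0/1$ matrices with $m$ rows and given margins, in $\FPT$ time
(Corollary~\ref{cor:apps}).

\subparagraph*{Contribution 2: \emph{The Quadratic Exponent Is Necessary.}}
Our main result is that the recent improvements for feasibility and optimization have no analogue
for counting.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Unless $\FPT=\SW$, \#Binary ILP cannot be solved in time $f(m)\Delta^{O(m)}\poly(|\I|)$.
\item Let $\delta\ge0$ and $\epsilon>0$ be constants. Suppose that \#Binary ILP with
$\Delta\le 2^{m^\delta}$ can be solved in time $2^{O(m^{2+\delta-\epsilon})}\poly(|\I|)$. Then, for
some $\epsilon'>0$, the satisfying assignments of a 3-CNF formula with $\nu$ clauses can be counted
in time $2^{O(\nu^{1-\epsilon'})}$. For $\delta=0$, an algorithm for $0/1$ matrices suffices.
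\item Unless $\FPT=\SW$, \#Bounded ILP cannot be solved in time $f(m)\poly(U,|\I|)$, even for $0/1$
matrices.
\end{enumerate}
Parts (a) and (b) also hold for \#Unbounded ILP.
\end{theorem}

In the setting of (b), Theorem~\ref{thm:upper} gives time $2^{O(m^{2+\delta})}\poly(|\I|)$. Thus, if
counting satisfying assignments takes time $2^{\nu^{1-o(1)}}$, the counting versions of the ILP
Hypothesis and the Strong ILP Hypothesis are both true and tight. Every minor is at most
$m!\,\Delta^m$ in absolute value, so (a) also shows that the factor $n^{O(m)}$ in~\cite{GM} cannot
be replaced by $f(m)\poly(n)$. Part (c) separates polynomially bounded variables from binary ones,
although the two are interchangeable for feasibility.

The source of the hardness is easy to describe. For feasibility, the copies of one column offer an
\emph{interval} of multiplicities. We show that when solutions are counted modulo a prime, suitably
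weighted copies can offer an \emph{arbitrary set} of multiplicities.

\subparagraph*{Contribution 3: \emph{Subset Sum with Constant Doubling.}}
We settle the counting version of the question of Randolph and W\k{e}grzycki. Their algorithm puts
it in $\XP$, and it is not in $\FPT$ unless $\FPT=\SW$.

\begin{theorem}\label{thm:ss}
\#$\DC$-Subset Sum and \#$\DC$-Unbounded Subset Sum are $\SW$-hard under Turing reductions when
parameterized by the doubling constant $\DC$.
\end{theorem}

\subparagraph*{Contribution 4: \emph{Multiple-Choice Programs.}}
In a multiple-choice program we select one vector from each of $n$ subsets of $\{0,1\}^m$ so as to
reach a given sum. This is a combinatorial $n$-fold program, so feasibility takes time
$m^{O(m^2)}\poly(|\I|)$~\cite{KKM}. Here the gap between deciding and counting is much wider.

\begin{theorem}\label{thm:mc}
\#Multiple-Choice ILP can be solved in time $2^{O(m2^m)}\poly(|\I|)$. Unless $\FPT=\SW$, it cannot
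be solved in time $2^{O(2^{m/8})}\poly(|\I|)$.
\end{theorem}

\subparagraph*{Limitations.}
The lower bounds are conditional and concern exact counting only. They give no hardness for
deciding Subset Sum with small doubling. Theorem~\ref{thm:lower}(b) determines the exponent only up
to a factor $m^{o(1)}$. We do not assume the Exponential Time Hypothesis, a refutation of which has
been announced~\cite{ETH}.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:coeff} gives the coefficient algorithm,
and Section~\ref{sec:upper} applies it to integer programs. Section~\ref{sec:products} develops the
encoding behind all our lower bounds. We apply the encoding to Subset Sum in Section~\ref{sec:ss}
and to programs with small entries in Section~\ref{sec:lower}. Appendix~\ref{apx:routing} proves a
standard routing lemma.

\section{Preliminaries}\label{sec:prelims}

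\noindent\textbf{Notation.}
Let $[a:b]=\{a,\dots,b\}$ and $[n]=[1:n]$. The all-ones vector is $\one$, and $M[\cdot,i]$ is column
$i$ of a matrix $M$. For a vector of variables $y$ we write $y^b=\prod_i y_i^{b_i}$, and $[y^b]F$ is
the coefficient of $y^b$ in $F$. The encoding length of an instance $\I$ is $|\I|$. All algorithms
and reductions are deterministic, and running times count bit operations.

\medskip\noindent\textbf{Counting Problems.}
We consider the following problems.

\problem{\#Bounded ILP}{A matrix $A\in\Z^{m\times n}$, a target $b\in\Z^m$ and upper bounds
$u\in\Z_{\ge1}^n$. We set $\Delta=\max(1,\max_{i,j}|A[i,j]|)$ and $U=\norm{u}_\infty$.}
{The number of $x\in\Z^n$ with $Ax=b$ and $0\le x\le u$.}

\noindent The case $U=1$ is \textbf{\#Binary ILP}. In \textbf{\#Unbounded ILP} there are no upper
bounds, $A$ is nonnegative and has no zero column, and $b$ is given in unary. These restrictions
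only strengthen our lower bounds.

\problem{\#Multiple-Choice ILP}{Sets $B_1,\dots,B_n\subseteq\{0,1\}^m$ and a target $b\in\Z^m$.}
{The number of $(a_1,\dots,a_n)\in B_1\times\dots\times B_n$ with $a_1+\dots+a_n=b$.}

\problem{\#$\DC$-Subset Sum}{A set $Z$ of positive integers with $|Z+Z|\le\DC|Z|$, and a target $t$.}
{The number of subsets of $Z$ with sum $t$.}

\noindent In \textbf{\#$\DC$-Unbounded Subset Sum} we count multisets instead of subsets.

\medskip\noindent\textbf{Constraint Satisfaction.}
A \emph{CSP} $\Gamma$ has variables, each with a domain of at most $D$ values, and constraints, each
listing the allowed pairs of values for two distinct variables. We assume that every variable
occurs in some constraint. The \emph{size} $k$ of $\Gamma$ is the number of variables plus the
number of constraints, and $\#\Gamma$ is its number of solutions.

Counting ordered $\kappa$-cliques in a graph on $D$ vertices is a special case with
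$k=\kappa+\binom{\kappa}{2}$. Hence computing $\#\Gamma$ is $\SW$-hard with parameter $k$~\cite{FG}.
For the quantitative bound we use the following lemma, proved in Appendix~\ref{apx:routing}.

\begin{lemma}\label{lem:routing}
Given a 3-CNF formula with $\nu$ clauses and a power of two $\kappa\ge2$, one can construct a CSP
$\Gamma$ of size $k$, with $\kappa\le k=O(\kappa\log\kappa)$ and $D=2^{3\lceil\nu/\kappa\rceil}$,
such that $\#\Gamma$ is the number of satisfying assignments. The construction takes time
$\poly(\nu,\kappa,D)$.
\end{lemma}

\section{Coefficients of Products of Powers in FPT Time}\label{sec:coeff}

A product of $n$ polynomials of constant degree in $m$ variables can have on the order of $n^m$
terms. We show that if few of the factors are distinct, a single coefficient can be computed with a
table whose size does not depend on $n$.

\begin{theorem}\label{thm:coeff}
Let $P_1,\dots,P_s\in\Z[y_1,\dots,y_m]$ be nonzero polynomials of total degree at most $d$, where
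$d\ge1$. Let $\mu_1,\dots,\mu_s\in[0:T]$ and $b\in\Z^m$. Then
\[
    [y^b]\,P_1^{\mu_1}\cdots P_s^{\mu_s}
\]
can be computed in time $(2sd)^{O(m)}\poly(T,\beta)$, where $\beta$ bounds the bit length of the
coefficients of the $P_j$ and of the entries of $b$.
\end{theorem}

The proof has three steps.
\begin{itemize}[nosep]
\item \emph{Step 1}: We build the product in $T$ rounds. Each factor starts just late enough to
finish in round $T$. Every positive exponent then grows in every round, so each partial product
divides the derivatives of the next.
\item \emph{Step 2}: As in~\cite{Har}, we multiply the partial product by a power of a diagonal form
whose exponent drops by one per round. Differentiation gives a recurrence on a fixed window of
coefficients.
\item \emph{Step 3}: We bound the size of the window.
\end{itemize}

\begin{proof}
Let $r=sd$. We may assume that $b\ge0$ and $\norm{b}_1\le Tr$, since otherwise the coefficient is
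zero. Introduce a variable $y_0$ and let $\hat P_j=y_0^d\,P_j(y_1/y_0,\dots,y_m/y_0)$, which is
homogeneous of degree $d$. For $i\in[0:m]$ let $\theta_i=y_i\,\partial/\partial y_i$. This operator
obeys the product rule and multiplies the monomial $y^v$ by $v_i$.

\medskip\noindent\textbf{Step 1: The partial products.}
For $\tau\in[0:T]$ define $\mu_j(\tau)=\max(0,\mu_j-T+\tau)$, which is at most $\tau$, and
\[
    \Phi_\tau=\prod_{j\in[s]}\hat P_j^{\,\mu_j(\tau)}\;y_0^{\,d(\tau-\mu_j(\tau))}.
\]
Then $\Phi_\tau$ is homogeneous of degree $\tau r$, and $\Phi_0=1$. Setting $y_0=1$ in $\Phi_T$
gives $\prod_jP_j^{\mu_j}$.

Fix $\tau\ge1$ and let $J=\{j:\mu_j(\tau)\ge1\}$. For $j\in J$ we have
$\mu_j(\tau)=\mu_j(\tau-1)+1$. For $j\notin J$ we have $\mu_j(\tau)=\mu_j(\tau-1)=0$. Therefore
\begin{equation}\label{eq:step}
    \Phi_\tau=F_\tau\,\Phi_{\tau-1}
    \qquad\text{and}\qquad
    \theta_i\Phi_\tau=E_{i,\tau}\,\Phi_{\tau-1},
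\end{equation}
where
\[
    F_\tau=y_0^{\,d(s-|J|)}\prod_{j\in J}\hat P_j,
    \qquad
    E_{i,\tau}=\gamma_{i,\tau}F_\tau+\sum_{j\in J}\mu_j(\tau)\,(\theta_i\hat P_j)\,
    \frac{F_\tau}{\hat P_j}.
\]
Here $\gamma_{0,\tau}=d\sum_{j\in[s]}(\tau-\mu_j(\tau))$, and $\gamma_{i,\tau}=0$ for $i\ge1$. Both
$F_\tau$ and $E_{i,\tau}$ are integer polynomials all of whose terms have degree $r$.

\medskip\noindent\textbf{Step 2: The recurrence.}
Set
\[
    G=y_0^r+\dots+y_m^r,\qquad H_\tau=G^{T-\tau}\Phi_\tau,\qquad h=(m+1)r,
\]
and let $\hat b=(Tr+h-\norm{b}_1,\,b_1,\dots,b_m)$, indexed by $[0:m]$. On homogeneous polynomials
$g$ of degree $h$, define the linear functional
\[
    \Lambda_\tau(g)=[y^{\hat b}]\,(g\,H_\tau).
\]
The algorithm stores the values of $\Lambda_\tau$ on all monomials of degree $h$. Since $H_0=G^T$,
each of these values for $\tau=0$ is zero or an explicit multinomial coefficient. Since
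$H_T=\Phi_T$, the number we want is $\Lambda_T(y_0^h)$.

Every monomial of degree $h$ in $m+1$ variables can be written as $y_i^r\,y^v$ for some $i$ and some
$v\ge0$. The following claim therefore computes $\Lambda_\tau$ from $\Lambda_{\tau-1}$.

\begin{claim}
For $\tau\in[T]$, $i\in[0:m]$ and every monomial $y^v$ of degree $h-r$,
\[
    (T-\tau+1)\,r\cdot\Lambda_\tau(y_i^r\,y^v)
    =\Lambda_{\tau-1}\Big(y^v\big((\hat b_i-v_i)F_\tau-E_{i,\tau}\big)\Big).
\]
\end{claim}

\noindent\emph{Proof of the claim.}
Let $K=y^v\,G^{T-\tau+1}\,\Phi_\tau$, which equals $y^vF_\tau H_{\tau-1}$. The product rule,
\eqref{eq:step} and the identity $\theta_iG=r\,y_i^r$ give
\[
    \theta_iK=v_i\,y^vF_\tau H_{\tau-1}+(T-\tau+1)\,r\,y_i^r\,y^vH_\tau+y^vE_{i,\tau}H_{\tau-1}.
\]
The coefficient of $y^{\hat b}$ on the left is
$\hat b_i\,[y^{\hat b}]K=\hat b_i\,\Lambda_{\tau-1}(y^vF_\tau)$. Comparing it with the coefficient on
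the right proves the claim.\hfill$\blacksquare$

\medskip
The factor $(T-\tau+1)r$ is never zero, so the recurrence needs no assumption on the $P_j$ or on $b$.

\medskip\noindent\textbf{Step 3: Running time.}
As $h\le 2mr$, the number of monomials of degree $h$ is
\[
    \omega=\binom{h+m}{m}\le\big(e(2r+1)\big)^m=(2sd)^{O(m)}.
\]
In each round, computing $F_\tau$, the $E_{i,\tau}$ and the new table takes $\omega^{O(1)}$
arithmetic operations. Every table entry is a coefficient of some $H_\tau$. Its absolute value is
thus at most $(m+1)^T(\omega2^\beta)^{sT}$. All numbers that occur have $\poly(\omega,T,\beta)$
bits, and the bound follows.
\end{proof}

\begin{corollary}\label{cor:negative}
Theorem~\ref{thm:coeff} remains true, with an additional factor $\poly(\norm{b}_1)$ in the running
time, if some of the $P_j$ are power series $1/(1-y^a)$ with $a\in\ZZ^m$ and $1\le\norm{a}_1\le d$.
\end{corollary}

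\begin{proof}
Replace each such factor $(1-y^a)^{-\mu_j}$ by $(1-y^a)^{\xi\mu_j}$. By the binomial series, the
coefficient of $y^b$ in the resulting product is a polynomial in $\xi$ of degree at most
$\norm{b}_1$. Evaluate it at $\xi=0,\dots,\norm{b}_1$ using Theorem~\ref{thm:coeff}, and interpolate
to obtain its value at $\xi=-1$.
\end{proof}

\section{Counting the Solutions of Integer Programs}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
To a variable with column $a$ and upper bound $u_j$, assign the polynomial
\[
    y^{U\Delta\one}\,\big(1+y^{a}+y^{2a}+\dots+y^{u_ja}\big).
\]
Its exponents are nonnegative, and its total degree is at most $d=2mU\Delta$. The number of
solutions is the coefficient of $y^{b+nU\Delta\one}$ in the product of these $n$ polynomials. At
most $s=U(2\Delta+1)^m$ of them are distinct. Apply Theorem~\ref{thm:coeff} with $T=n$, and note
that $(2sd)^{O(m)}=(2\Delta)^{O(m^2)}U^{O(m)}$.
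\end{proof}

\begin{corollary}\label{cor:apps}
Up to a factor $\poly(|\I|)$, one can count
\begin{enumerate}[label=(\roman*),nosep]
\item the solutions of a Multiple-Choice ILP in time $2^{O(m2^m)}$;
\item the $0/1$ matrices with $m$ rows and given row and column sums in time $m^{O(m)}$;
\item the strings within Hamming distance $\rho$ of each of $m$ given strings in time $m^{O(m^2)}$;
\item the solutions of an Unbounded ILP in time $(2\Delta)^{O(m^2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The answer is $[y^b]\prod_j\sum_{a\in B_j}y^a$. Here $d=m$ and $s\le2^{2^m}$.

(ii) Represent a column with sum $c$ by the elementary symmetric polynomial of degree $c$, and let
$b$ be the vector of row sums. Here $d=m$ and $s\le m+1$.

(iii) Let the strings be $w_1,\dots,w_m$. We may assume that $\rho$ is at most their length.
Represent position $j$ by $\sum_\sigma\prod_{i:\,w_i[j]\ne\sigma}y_i$, where $\sigma$ ranges over
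the alphabet. This polynomial has degree at most $m$. It is determined by the partition of $[m]$
according to the letters $w_i[j]$, so at most $m^m$ distinct polynomials occur. Multiply their
product by $\prod_i1/(1-y_i)$, and extract the coefficient of $y^{\rho\one}$ by
Corollary~\ref{cor:negative}.

(iv) Apply Corollary~\ref{cor:negative} to $[y^b]\prod_j1/(1-y^{A[\cdot,j]})$.
\end{proof}

Part (iv) is included only to show that Theorem~\ref{thm:lower}(b) is also tight for unbounded
variables. We claim no novelty for it; see~\cite{GM,DDHSW} for other counting algorithms.

\section{Writing Constraints as Products}\label{sec:products}

From now on we fix a CSP $\Gamma$ of size $k$ whose domains have at most $D$ values. We call a
quantity \emph{small} if it is at most $(kD)^{O(1)}$, with an absolute constant in the exponent.
Every construction in this section and the next takes small time.

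\subsection{From Constraints to Linear Equations}

We first turn $\Gamma$ into $O(k)$ linear equations in which each unknown is restricted to an
arbitrary set. This uses the standard labeling by a Sidon set.

\begin{lemma}\label{lem:linear}
One can construct a small integer $R>kD$, a matrix $M\in\{0,1\}^{m_0\times2k}$ with
$k\le m_0\le2k$ and distinct nonzero columns, and polynomials $f_1,\dots,f_{2k}\in\Z[w]$ with
constant term $1$, such that the following holds for $\mathcal S=\{c\in\ZZ^{2k}:Mc=R\one\}$. Every
$c\in\mathcal S$ has $\norm{c}_\infty\le R$ and $\norm{c}_1=kR$, and
\begin{equation}\label{eq:csp}
    \#\Gamma=\sum_{c\in\mathcal S}\;\prod_{i\in[2k]}[w^{c_i}]f_i.
\end{equation}
\end{lemma}

\begin{proof}
Number the pairs consisting of a variable and one of its values by distinct integers
$\alpha\in[kD]$. Give $\alpha$ the label $\sigma(\alpha)=\alpha+(2kD+1)\alpha^2$. The sum
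$\sigma(\alpha)+\sigma(\alpha')$ determines $\alpha+\alpha'$ and $\alpha^2+\alpha'^2$, and hence the
pair $\{\alpha,\alpha'\}$. Let $R=2\sigma(kD)+1$.

For a variable $v$, let $S_v$ be the set of labels of its values. For a constraint $e$, let $S_e$ be
the set of sums $\sigma(\alpha)+\sigma(\alpha')$ over its allowed pairs. All these sets lie in
$[1:R-1]$. For every variable or constraint $z$, introduce two unknowns $c_z$ and $\bar c_z$. The
system $Mc=R\one$ consists of the equations
\begin{align*}
    c_z+\bar c_z&=R&&\text{for every variable or constraint }z,\\
    c_v+c_{v'}+\bar c_e&=R&&\text{for every constraint }e\text{ on variables }v,v'.
\end{align*}
The first group gives the two norm bounds. It also shows that the columns are nonzero, and that two
columns can coincide only if they belong to the same $z$. The second group distinguishes $c_z$ from
$\bar c_z$, because every variable occurs in a constraint.

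Assign the polynomial $1+\sum_{a\in S_z}w^a$ to $c_z$, and $1+\sum_{a\in S_z}w^{R-a}$ to $\bar c_z$.
Neither has a term $w^R$. So if $c_z$ or $\bar c_z$ is zero, then the other equals $R$ and the
product in~\eqref{eq:csp} vanishes. It follows that the product is $1$ if $c_z\in S_z$ for all $z$,
and $0$ otherwise.

The equations force $c_e=c_v+c_{v'}$. Thus $c$ is determined by the values $c_v$. The conditions
$c_v\in S_v$ say that these values encode an assignment, and the condition $c_e\in S_e$ says that
this assignment satisfies $e$.
\end{proof}

The $k$ smallest primes above $R$ are small by Chebyshev's estimates. Their product exceeds $D^k$,
which is at least $\#\Gamma$. By the Chinese Remainder Theorem, it is enough to compute $\#\Gamma$
modulo each of them. \emph{For the rest of the paper we fix a small prime $q>R$ and aim to compute
$\#\Gamma\bmod q$.}

\subsection{Every Truncated Series Is a Product of Simple Factors}

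Only the coefficients of $w^0,\dots,w^R$ matter in~\eqref{eq:csp}. We may therefore work in the
multiplicative group $\mathcal U$ of elements of $\F_q[w]/(w^{R+1})$ with constant term $1$.

\begin{lemma}\label{lem:product}
Let $\lambda_1,\dots,\lambda_R$ be distinct nonzero elements of $\F_q$. Let
$(\varphi_a)_{a\in[R]}$ be one of the three families
\[
    \varphi_a=1+\lambda_aw,\qquad
    \varphi_a=\frac1{1-\lambda_aw},\qquad
    \varphi_a=1+w+\dots+w^a.
\]
For every $\psi\in\mathcal U$ one can compute $e_1,\dots,e_R\in[0:q-1]$ such that
$\psi=\prod_a\varphi_a^{e_a}$ in $\mathcal U$.
\end{lemma}

\begin{proof}
The map $L(\psi)=w\psi'/\psi$ is a homomorphism from $\mathcal U$ to the $\F_q$-vector space $V$
spanned by $w,\dots,w^R$. It is injective. Indeed, if $\psi=1+\gamma w^j+\cdots$ with $\gamma\ne0$
and $j\in[R]$, then $L(\psi)=j\gamma w^j+\cdots$, which is nonzero because $j<q$.

It now suffices to show that the $L(\varphi_a)$ span $V$. We can then solve the linear system
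$L(\psi)=\sum_ae_aL(\varphi_a)$, and injectivity gives the factorization.

For the first two families we have
\[
    L(1+\lambda w)=\sum_{j=1}^R(-1)^{j-1}\lambda^jw^j,
    \qquad
    L\Big(\frac1{1-\lambda w}\Big)=\sum_{j=1}^R\lambda^jw^j,
\]
and the Vandermonde matrix $(\lambda_a^j)_{a,j\in[R]}$ is invertible.

For the third family, let $L_j=L(1-w^j)$. For $j\in[R]$ the lowest term of $L_j$ is $-jw^j$, so
$L_1,\dots,L_R$ form a basis of $V$. Moreover, $L_{R+1}=0$ and $L(\varphi_a)=L_{a+1}-L_1$. The span
of the $L(\varphi_a)$ thus contains $L_1$, and then also $L_2,\dots,L_R$.
\end{proof}

The third family consists of the generating functions of bounded variables. This already gives one
of our lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Write $f_i=\prod_a(1+w+\dots+w^a)^{e_{i,a}}$ in $\mathcal U$. For all $i\in[2k]$ and $a\in[R]$,
create $e_{i,a}$ variables with column $M[\cdot,i]$ and upper bound $a$. Let the target be $R\one$.

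Group the solutions by the totals $c_i$ of the variables with column $M[\cdot,i]$. These totals form
a vector $c\in\mathcal S$, so $c_i\le R$. The number of ways to reach the total $c_i$ is congruent
to $[w^{c_i}]f_i$ modulo $q$. By~\eqref{eq:csp}, the number of solutions is congruent to $\#\Gamma$.

The program has a $0/1$ matrix with at most $2k$ rows, and both $|\I|$ and $U$ are small. An
algorithm with running time $f(m)\poly(U,|\I|)$ would therefore compute $\#\Gamma$ in $\FPT$ time.
\end{proof}

\section{Counting Subset Sums with Constant Doubling}\label{sec:ss}

\subsection{Simulating Weights with One Equation}

The first two families in Lemma~\ref{lem:product} describe binary and unbounded variables with
weights $\lambda_a$. We remove all the weights at the cost of one additional equation.

A \emph{tagged system} is a list of variables $x_j$, each with a \emph{class} $i_j\in[2k]$ and a
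\emph{tag} $p_j\in[0:P-1]$, where $2\le P\le q^2$. We consider three regimes.
\begin{itemize}[nosep]
\item In the \emph{binary} regime, $x_j\in\{0,1\}$.
\item In the \emph{unbounded} regime, $x_j\in\ZZ$.
\item In the \emph{multiple-choice} regime, the variables are binary and are partitioned into
blocks. At most one variable in each block may be $1$. The variables of a block have the same class
and distinct tags.
\end{itemize}
Let $N(t)$ be the number of assignments that satisfy
\begin{align}
    \sum_jx_j\,M[\cdot,i_j]&=R\one,\label{eq:class}\\
    \sum_jx_j\,p_j&=t.\label{eq:tag}
\end{align}
By Lemma~\ref{lem:linear}, equation~\eqref{eq:class} implies $\sum_jx_j=kR$. Hence $N(t)=0$ unless
$0\le t<W$, where
\[
    W\coloneqq kRq^2.
\]
Note that $W$ is small.

\begin{lemma}\label{lem:tags}
In each regime one can construct a tagged system with a small number of variables, and an element
$g\in\F_q$, such that
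\[
    \#\Gamma\equiv\sum_{t=0}^{W-1}g^t\,N(t)\pmod q.
\]
In the binary and unbounded regimes, $P=q^2$ and variables of the same class have distinct tags. In
the multiple-choice regime, $P=\lceil\log_2q\rceil$.
\end{lemma}

\begin{proof}
For a class $i$, let $\Psi_i(w)$ be the sum of $\prod_j(g^{p_j}w)^{x_j}$ over all admissible
assignments to the variables of that class. Grouping the solutions of~\eqref{eq:class} by their
class totals gives
\[
    \sum_tg^tN(t)=\sum_{c\in\mathcal S}\;\prod_{i\in[2k]}[w^{c_i}]\Psi_i
    \qquad\text{in }\F_q.
\]
By~\eqref{eq:csp}, it suffices to arrange that $\Psi_i=f_i$ in $\mathcal U$ for every $i$.

In the binary regime, find a generator $g$ of $\F_q^\times$ by exhaustive search. Let
$\lambda_a=g^{a-1}$ for $a\in[R]$. These are distinct because $R\le q-1$. By
Lemma~\ref{lem:product}, we can write $f_i=\prod_a(1+\lambda_aw)^{e_{i,a}}$. For each $a$, create
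$e_{i,a}$ variables of class $i$, with the tags
\[
    (a-1)+j(q-1),\qquad 0\le j<e_{i,a}.
\]
The tags within a class are distinct and less than $q^2$. Each tag $p$ in the display satisfies
$g^p=\lambda_a$, so its variable contributes the factor $1+\lambda_aw$ to $\Psi_i$. The unbounded
regime is identical, with the factors $1/(1-\lambda_aw)$.

In the multiple-choice regime, let $g=2$ and $\lambda_a=a$, and again write
$f_i=\prod_a(1+\lambda_aw)^{e_{i,a}}$. For each $a$, create $e_{i,a}$ blocks of class $i$. The tags
in such a block are the positions of the ones in the binary expansion of $a$. They are less than $P$
because $a<q$. The block contributes the factor $1+w\sum_p2^p=1+aw$, where $p$ ranges over its tags.
\end{proof}

\subsection{Reduction to Subset Sum}

Tags can be large, but they all lie in one interval. They therefore cost almost nothing in the
doubling constant.

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
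Take the tagged system of Lemma~\ref{lem:tags} in the binary or the unbounded regime, and fix
$t\in[0:W-1]$. We construct a Subset Sum instance with exactly $N(t)$ solutions and doubling
constant at most $6k+3$. Define
\[
    \chi_i=W^{m_0+1}+\sum_{\rho\in[m_0]}M[\rho,i]\,W^\rho,
    \qquad
    t^*=kR\,W^{m_0+1}+\sum_{\rho\in[m_0]}R\,W^\rho+t,
\]
and let $Z$ consist of the numbers $z_j=\chi_{i_j}+p_j$. The $\chi_i$ are distinct multiples of $W$,
the tags are less than $W$, and the tags within a class are distinct. Hence the $z_j$ are distinct.

\begin{claim}
A vector $x$ of nonnegative integers satisfies $\sum_jx_jz_j=t^*$ if and only if it
satisfies~\eqref{eq:class} and~\eqref{eq:tag}.
\end{claim}

\noindent\emph{Proof of the claim.}
The two equations imply $\sum_jx_j=kR$, and hence $\sum_jx_jz_j=t^*$. Conversely, suppose that
$\sum_jx_jz_j=t^*$. Since $t^*<(kR+1)W^{m_0+1}$, we have $\sum_jx_j\le kR$. The left side
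of~\eqref{eq:tag} is then less than $kRq^2=W$. Each coordinate of the left side of~\eqref{eq:class}
is at most $kR<W$. So no carries occur in base $W$, and comparing digits gives both
equations.\hfill$\blacksquare$

\medskip
It remains to control the doubling constant. As in~\cite{RW}, we pad the set with numbers that
exceed the target. Let $X=\{\chi_1,\dots,\chi_{2k}\}$ and $Y=X+[0:q^2-1]$, so that $Z\subseteq Y$ and
$|Y|=2kq^2$. Set
\[
    Z'=Z\cup(t^*+1+Y).
\]
No new element can appear in a solution, so $(Z',t^*)$ has exactly $N(t)$ solutions. Moreover,
\[
    Z'+Z'\subseteq\{0,\;t^*+1,\;2t^*+2\}+(X+X)+[0:2q^2-2].
\]
Since $|X+X|\le k(2k+1)$, this gives
\[
    |Z'+Z'|\le3\cdot k(2k+1)\cdot2q^2=(6k+3)\,|Y|\le(6k+3)\,|Z'|.
\]

The set $Z'$ has at most $4kq^2$ elements, each of $O(k\log(kD))$ bits. By Lemma~\ref{lem:tags}, the
answers to $W$ such instances determine $\#\Gamma\bmod q$. Altogether, $\#\Gamma$ is computed in
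polynomial time from queries with doubling constant at most $6k+3$.
\end{proof}

\section{Lower Bounds for Programs with Small Entries}\label{sec:lower}

A tagged system is already an integer program, but equation~\eqref{eq:tag} has large entries. We
split it into digits. The carries are integer variables, and simulating them by binary variables
would normally distort the count. Modulo $q$ the distortion can be made to vanish.

\begin{lemma}\label{lem:digits}
Consider a tagged system from Lemma~\ref{lem:tags}, a target $t\in[0:W-1]$ and a small integer
$\Delta\ge1$. Let $\ell=\lceil\log_{\Delta+1}P\rceil$. In small time one can construct a system of
$m$ equations in the same regime such that
\begin{itemize}[nosep]
\item $k\le m\le2k+4\ell$, all entries lie in $[0:\Delta]$, and no column is zero;
\item the number of variables and the right-hand sides are small;
\item the number of solutions is congruent to $N(t)$ modulo $q$.
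\end{itemize}
In the multiple-choice regime, the variables of a block have distinct columns.
\end{lemma}

\begin{proof}
Write each tag in base $\Delta+1$ as $p_j=\sum_{h=0}^{\ell-1}p_{j,h}(\Delta+1)^h$, and let
$d_h=\sum_jp_{j,h}\,x_j$. For each $h\in[\ell-1]$, introduce four nonnegative integer variables
$v_h,\bar v_h,v'_h,\bar v'_h$. Read $v_\ell$ and $v'_\ell$ as $0$. Keep~\eqref{eq:class}, and
replace~\eqref{eq:tag} by
\begin{align*}
    v_h+\bar v_h=W,\qquad v'_h+\bar v_h=W,\qquad v'_h+\bar v'_h&=W&&(h\in[\ell-1]),\\
    d_h+v_{h+1}+\Delta v'_{h+1}+\bar v_h&=W&&(h\in[\ell-1]),\\
    d_0+v_1+\Delta v'_1&=t.
\end{align*}
The first line says that $v'_h=v_h$ and $\bar v'_h=\bar v_h=W-v_h$. The second line then says that
$v_h=d_h+(\Delta+1)v_{h+1}$. So the new variables are determined by $x$, and the last line is
equivalent to~\eqref{eq:tag}. When~\eqref{eq:tag} holds we have $0\le v_h\le t<W$, so the new
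variables are indeed nonnegative. The system therefore has exactly $N(t)$ solutions. This settles
the unbounded regime.

In the other two regimes, let $Q$ be the least power of $q$ that exceeds $W$. Then $Q\le qW$ is
small. Replace each new variable by $Q-1$ binary variables with the same column. In the
multiple-choice regime, each of these forms its own block.

A value $v\in[0:W]$ now has $\binom{Q-1}{v}$ representations. Over $\F_q$ we have
$(1+w)^{Q-1}=(1+w^Q)/(1+w)$, and thus $\binom{Q-1}{v}\equiv(-1)^v\pmod q$. Each of the $N(t)$
solutions is counted
\[
    \prod_{h\in[\ell-1]}\binom{Q-1}{v_h}^2\binom{Q-1}{W-v_h}^2\equiv1\pmod q
\]
times. Finally, the variables of a block have distinct tags, so their columns differ in some digit.
\end{proof}

Together with Lemma~\ref{lem:tags} and the Chinese Remainder Theorem, this computes $\#\Gamma$ from
the solution counts of $kW$ programs of small size. The remaining lower bounds follow by choosing
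$\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Use the binary or the unbounded regime, where $P=q^2$, and let $\Delta=\lceil q^{2/k}\rceil$. Then
$\ell\le k$ and $m\le6k$, so
\[
    \Delta^m\le\big(2q^{2/k}\big)^{6k}=64^k\,q^{12}.
\]
An algorithm with running time $f(m)\Delta^{O(m)}\poly(|\I|)$ would compute $\#\Gamma$ in $\FPT$
time.
\end{proof}

By the same estimate and~\cite{CMZ1,EW}, the feasibility of these very programs can be decided in
$\FPT$ time. The hardness lies entirely in counting their solutions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
We may assume that $\epsilon\le1$ and $\nu\ge2$. Let $\kappa$ be the least power of two with
$\kappa^{2+\delta}\ge\nu$. Let $\Gamma$ be the CSP from Lemma~\ref{lem:routing}, so that
$\kappa\le k=O(\kappa\log\kappa)$ and $\log D=\Theta(\kappa^{1+\delta})$. Every small quantity is
then at most $2^{O(\kappa^{1+\delta})}$.

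Use the binary or the unbounded regime with $\Delta=\lfloor2^{\kappa^\delta}\rfloor-1$. This number
is small, and it equals $1$ when $\delta=0$. Since $\log_2(\Delta+1)\ge\kappa^\delta/2$, we get
$\ell=O(\kappa)$. Hence
\[
    \kappa\le m=O(\kappa\log\kappa)\qquad\text{and}\qquad\Delta\le2^{m^\delta}.
\]
The assumed algorithm applies to every query. The total time to compute $\#\Gamma$ is
\[
    2^{O(\kappa^{1+\delta})}\cdot2^{O((\kappa\log\kappa)^{2+\delta-\epsilon})}
    \le2^{O(\kappa^{2+\delta-\epsilon/2})}
    =2^{O(\nu^{1-\epsilon'})},
    \qquad\text{where }\epsilon'=\frac{\epsilon}{4+2\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
The upper bound is Corollary~\ref{cor:apps}(i). For the lower bound, use the multiple-choice regime
with $\Delta=1$. Turn each block into the set consisting of the zero vector and the columns of its
variables. These are distinct $0/1$ vectors, so we obtain an instance of \#Multiple-Choice ILP with
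the same number of solutions.

Here $P=\lceil\log_2q\rceil$, so $2^\ell\le2P=O(\log q)$. From $m\le2k+4\ell$ we get
\[
    2^{m/8}\le2^{k/4}\cdot2^{\ell/2}\le2^{k/2}+2^\ell=2^{k/2}+O(\log q).
\]
An algorithm with running time $2^{O(2^{m/8})}\poly(|\I|)$ would thus compute $\#\Gamma$ in time
$2^{O(2^{k/2})}(kD)^{O(1)}$, which implies $\FPT=\SW$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:routing}}\label{apx:routing}

The argument follows the approach of~\cite{Marx,CDNW}. We include it to confirm that it preserves
the number of solutions. It relies on the following classical network.

\begin{theorem}[Bene\v{s}~\cite{Ben}; see also~\cite{Lei}]
For every power of two $\kappa\ge2$ there is a layered directed graph with $\kappa$ inputs, $\kappa$
outputs and $O(\kappa\log\kappa)$ vertices and edges, with the following property. For every
permutation $\pi$ of $[\kappa]$, there are vertex-disjoint paths from input $i$ to output $\pi(i)$,
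for all $i\in[\kappa]$. The graph and the paths can be computed in polynomial time.
\end{theorem}

We take the variables of the formula to be those that occur in it. Give every occurrence of a
variable its own bit, and draw a \emph{link} from each occurrence to the next occurrence of the same
variable. Satisfying assignments correspond exactly to the settings of these bits that satisfy all
clauses and agree along all links.

Split the clauses into $\kappa$ groups of at most $\lceil\nu/\kappa\rceil$ clauses each, and let
$L=3\lceil\nu/\kappa\rceil$. At most $L$ links start in any group, and at most $L$ end there. By
K\H{o}nig's edge-coloring theorem for bipartite multigraphs, the links can be partitioned in
polynomial time into $L$ partial permutations of the groups. Extend each of these to a permutation
and route it through the network. A link from group $i$ to group $i'$ receives a path from input
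$i$ to output $i'$. Every vertex lies on the paths of at most $L$ links.

The CSP has one variable for each group. Its values are the settings of the group's bits that
satisfy the group's clauses. The CSP also has one variable for each vertex of the network. Its
values assign a bit to each link routed through that vertex. There are three kinds of constraints.
\begin{itemize}[nosep]
\item Each link that starts in group $i$ has, at input $i$, the bit of its first occurrence.
\item Each link that uses an edge of the network has the same bit at both ends of that edge.
\item Each link that ends in group $i$ has, at output $i$, the bit of its second occurrence.
\end{itemize}
We create one constraint for each input, edge and output, even if it is vacuous.

The size of the CSP is between $\kappa$ and $O(\kappa\log\kappa)$, and every domain has at most
$2^L$ values. A choice of values for the groups extends to a solution if and only if its bits agree
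along all links, and the extension is then unique. Hence $\#\Gamma$ equals the number of satisfying
assignments.\qed

\end{document}
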